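# The weight-two Hodge structure of a symplectic variety attached to two plane cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We associate to two plane cubics an irreducible symplectic variety of dimension 18. It has $\mathbf Q$-factorial terminal singularities, a simply connected smooth locus, and a Lagrangian fibration over $\mathbf P(1^9,3)$. We determine its rational weight-two Hodge structure. The second Betti number is 8, as for O'Grady's sixfold, while the Beauville form is rationally similar to $U^3\oplus A_2(-1)$. No deformation of the variety is birational to a moduli space of sheaves on a generically polarized $K3$ or abelian surface.

O'Grady [O1] computed $H^2$ of moduli spaces of sheaves on a $K3$ surface when the first Chern class is primitive. He showed that these spaces are deformations of birational models of Hilbert schemes. The problem in the background is to find irreducible symplectic varieties of other types. O'Grady later obtained two smooth ones, of dimensions 10 and 6, by resolving singular moduli spaces [O2, O3]. Their second Betti numbers, 24 and 8, exceed by one those of the other moduli spaces on $K3$ and abelian surfaces [R, PR]. By Kaledin, Lehn and Sorger [KLS], the other singular moduli spaces have no symplectic resolution.

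Singular examples have since been obtained from finite quotients [Me, BGMM, C], and Liu, Liu and Xu [LLX] built one of dimension 42 with $b_2\ge 24$ from cubic fivefolds. Here we construct a counterpart of the last example whose periods are those of an abelian surface.

**Statement of the results.**

We work over $\mathbf C$, and cohomology has rational coefficients unless we say otherwise. A normal projective variety $X$ is *symplectic* if $X_{\rm reg}$ carries a symplectic form $\sigma$ which extends to a resolution. It is *primitive* if moreover $h^1(\mathcal O_X)=0$ and $\sigma$ spans the reflexive two-forms. It is *irreducible* if $\sigma$ generates the algebra of reflexive forms on every quasi-étale cover. If $X$ is primitive, of dimension $2n$, then $H^2(X)$ carries Beauville's non-degenerate form $q$ [Sc, BL]. On classes of type $(1,1)$, up to a positive constant,
$$q(\alpha,\beta)=\int_X\alpha\,\beta\,(\sigma\bar\sigma)^{n-1}.\tag{1}$$

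Let $E=\{f(x)=0\}$ and $E'=\{g(y)=0\}$ be smooth plane cubics, not isogenous and without complex multiplication. Let $W$ be the nine-dimensional space of bilinear forms $A(x,y)$, and set $V:=W\oplus\mathbf C$. For $b=(A,c)\in V$ let $Y_b\subset\mathbf P^6$ be the cubic fivefold defined by
$$F_b:=f(x)+g(y)+t\,A(x,y)+c\,t^3 .$$
The group $G=\mathbf Z/3$ acts on $Y_b$ by $(x,y,t)\mapsto(\omega x,\omega^2y,t)$, where $\omega=e^{2\pi i/3}$. Rescaling $t$ identifies $Y_{(A,c)}$ with $Y_{(\lambda A,\lambda^3c)}$. Thus the fivefolds are parametrized by
$$B:=(V-0)/\mathbf C^*=\mathbf P(1^9,3).$$

**(2) Main Theorem.** *There exist a projective variety $X$ and a morphism $\pi\colon X\to B$ with the following properties. The general fiber of $\pi$ is isogenous to the $G$-invariant part of the intermediate Jacobian of $Y_b$, and:*

1. *$X$ is an irreducible symplectic variety of dimension 18, and $\pi$ is a Lagrangian fibration. The variety $X$ is $\mathbf Q$-factorial and terminal, it has no symplectic resolution, and $X_{\rm reg}$ is simply connected.*
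2. *There is an isomorphism of Hodge structures*
$$H^2(X)\cong \big(H^1(E)\otimes H^1(E')\big)\oplus\mathbf Q(-1)^{4}.$$
*In particular $b_2(X)=8$. A positive multiple of Beauville's form is isometric over $\mathbf Q$ to $U^3\oplus A_2(-1)$.*

**Comments.**

- The forms of O'Grady's sixfold and tenfold are $U^3\oplus\langle-2\rangle^2$ and $U^3\oplus E_8(-1)^2\oplus A_2(-1)$ [R]. Ours is the second with the two copies of $E_8$ removed. It is not similar to the first, because the discriminants differ by the non-square factor 3.
- The theorem falls short of what one would most like, a new *smooth* example. We also do not determine the integral lattice, nor the singularities of $X$ over special points of the discriminant.
- Two of the eight classes come from a divisor of reducible fibers. To obtain them one must choose the fibers correctly within their isogeny class; see (I.2.1).

**Plan of the paper.** In Section I we study the discriminant and the monodromy, and we define an abelian scheme $J$ over an open subset of $B$. In Section II we put a symplectic form on $J$ and prove that it stays non-degenerate on the Néron model. In Section III we compactify $J$ and prove the Main Theorem. Section IV concerns deformations of $X$.

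*Acknowledgments.* Symplectic forms on families of intermediate Jacobians go back to Donagi and Markman [DM]. The system of all cubic fivefolds through a cubic fourfold is due to Iliev and Manivel [IM], and ours is a $G$-invariant part of it. The use of the minimal model program to compactify such systems, and of a weighted projective base, is taken from Saccà [Sac] and from [LLX].

## I. The family of cubic fivefolds

Every $Y_b$ meets $\{t=0\}$ in the same smooth cubic fourfold $Z=\{f+g=0\}$. Hence its singular points are finite in number, and they lie in the affine part
$$U_b=Y_b-Z=\{h_b=0\}\subset\mathbf C^6,\qquad h_b:=f+g+A+c .$$
Let $o=[0,1]$ be the singular point of $B$. Then $B-o$ is the total space of $\mathcal O_{\mathbf P^8}(3)$, so it is smooth and simply connected. The family of pairs $(Y_b,Z)$, with its $G$-action, descends to $B-o$.

Let $\Delta\subset B$ parametrize singular fivefolds, and set $B^\circ:=B-\Delta-o$. We use the same letters for subsets of $B$ and for the corresponding cones in $V$.

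### I.1. The discriminant

**(I.1.1) Lemma.** *The locus $\Delta$ is the union of two distinct prime divisors, $\Delta_0=\{c=0\}$ and $\Delta_1$.*

1. *For general $b\in\Delta_0$, the only singularity of $Y_b$ is a node at the origin of $\mathbf C^6$.*
2. *For general $b\in\Delta_1$, the singularities of $Y_b$ are three nodes permuted by $G$.*
3. *Some $Y_b$ has a singular point, other than the origin, which is not a node.*

**Proof.** The critical points of $h_b$ are the solutions of
$$df_x+A(\cdot,y)=0,\qquad dg_y+A(x,\cdot)=0.\tag{$*$}$$
Since $E$ and $E'$ are smooth, a solution has $x=0$ if and only if $y=0$. The origin lies on $U_b$ exactly when $c=0$, and it is then a node if $A$ is non-degenerate.

Let $\Sigma\subset\{x\ne0,\,y\ne0\}\times V$ be defined by $(*)$ and $h_b=0$. These seven equations are affine-linear in $b$, and their linear part has rank six. The remaining combination is $3(f(x)-g(y))=0$. Thus $\Sigma$ is a bundle of affine four-spaces over an open subset of the cubic cone $\{f=g\}$, so it is smooth and irreducible of dimension nine. The projection $\Sigma\to V$ has finite fibers. We let $\Delta_1$ be the closure of its image.

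At a point $(x,y,b)$, the kernel of the differential of this projection is the kernel of the Hessian of $h_b$. Its image lies in the hyperplane
$$\{(A',c')\mid A'(x,y)+c'=0\}.$$
By generic smoothness, the points of $\Sigma$ over a general $b\in\Delta_1$ are nodes, and this hyperplane is $T_b\Delta_1$. Hence $\Delta_1\ne\Delta_0$, and $b$ determines $x\otimes y$. If $(x,y)$ and $(\lambda x,\lambda^{-1}y)$ both satisfy $(*)$, then $\lambda^3=1$. This proves Items (1) and (2).

For Item (3), fix $x,y$ with $f(x)=g(y)=1$. The solutions of $(*)$ are the forms $A_0+C$, where $A_0$ is one solution and $C$ is any bilinear form on $(\mathbf C^3/\mathbf Cx)\times(\mathbf C^3/\mathbf Cy)$. On the span of $(x,0)$ and $(0,y)$ the Hessian has matrix $\left(\begin{smallmatrix}6&-3\\-3&6\end{smallmatrix}\right)$. The full Hessian determinant is therefore a polynomial in $C$ with leading part $27\det(C)^2$, and so it has a zero. Choose $c$ so that $h_b(x,y)=0$. **q.e.d.**

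### I.2. The lattice

Fix $b\in B^\circ$. Let $M$ be the space of $G$-coinvariants of $H_5(Y_b)$, and write $\bar\gamma\in M$ for the image of a class $\gamma$. The formula
$$(\bar\gamma,\bar\gamma'):=\sum_{u\in G}\gamma\cdot u\gamma'$$
defines a symplectic form on $M$.

A path from $b$ to a general point of $\Delta_0$ gives a vanishing cycle $\delta_0$. Since $G$ acts freely on $\mathbf C^6-0$, this cycle is represented by a $G$-stable sphere on which $G$ acts freely. A path to a general point of $\Delta_1$ gives three disjoint vanishing cycles $u\delta_1$, for $u\in G$. Set
$$\nu_0:=\tfrac13\bar\delta_0,\qquad \nu_1:=\bar\delta_1 .$$
As $\Delta_i$ is irreducible, the classes $\nu_i$ given by different paths are conjugate under monodromy, up to sign.

**(I.2.1) Definition.** $\Lambda\subset M$ is the subgroup generated by all the classes $\nu_0$ and $\nu_1$.

**(I.2.2) Proposition.**

1. *$\Lambda$ is a monodromy-invariant lattice in $M$, and $(\,,)$ is integral on $\Lambda$.*
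2. *Let $\tau_i$ be the monodromy around $\Delta_i$. Then $\tau_i$ is unipotent, $\nu_i$ is primitive in $\Lambda$, and*
$$(\tau_0-1)\Lambda=3\mathbf Z\nu_0,\qquad(\tau_1-1)\Lambda=\mathbf Z\nu_1 .$$
3. *The class $\nu_0$ is fixed by the monodromy of a punctured tubular neighborhood of a dense Zariski open subset of $\Delta_0$.*
4. *The monodromy representation on $M\otimes\mathbf C$ is irreducible.*

**Proof.** Take $A$ general and let $c$ vary. By Lemma (I.1.1), $f+g+A$ is a Morse deformation, by lower-order terms, of the homogeneous isolated singularity $f+g$. Its vanishing cycles therefore generate $H_5(U_b;\mathbf Z)$. They also generate $H_5(Y_b;\mathbf Z)$, because
$$H_5(Y_b,U_b;\mathbf Z)\cong H_3(Z;\mathbf Z)=0.$$
Exactly one of them is of type $\delta_0$. Hence $\Lambda$ lies between the image of $H_5(Y_b;\mathbf Z)$ and one third of that image, so it is a lattice.

For an integral class $\gamma$ we have $(\bar\gamma,\nu_0)=\gamma\cdot\delta_0$. For two classes of type $\nu_0$ we have $(\nu_0,\nu_0')=\frac13\delta_0\cdot\delta_0'$. This is an integer, because both spheres are inverse images of oriented submanifolds of the quotient of the free locus by $G$. Item (1) follows.

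The Picard–Lefschetz formula gives
$$\tau_0(m)=m\pm3(m,\nu_0)\nu_0,\qquad \tau_1(m)=m\pm(m,\nu_1)\nu_1 .$$
To prove Item (2) it suffices to find $m\in\Lambda$ with $(m,\nu_i)=1$.

For an isolated singularity which is not a node, every vanishing cycle has intersection number one with some class of the Milnor lattice. Indeed the singularity deforms to $A_2$, and its vanishing cycles are conjugate up to sign [AGV, §3]. Applying this to $f+g$ gives the required $m$ for $\nu_0$. Applying it to the singular point of (I.1.1)(3) gives a cycle $\delta_1$ and a class $\gamma$, supported in one Milnor ball, with $\gamma\cdot\delta_1=1$. That ball is disjoint from its $G$-translates, so $(\bar\gamma,\nu_1)=1$.

Along $\Delta_0$, the local system spanned by $\delta_0$ is that of the groups $H_5(\{A(x,y)=-c\};\mathbf Z)$. Projection to $x$ makes this quadric an affine bundle over $\mathbf C^3-0$. The local system is therefore trivial, which proves Item (3).

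Finally, let $M_1\subset M\otimes\mathbf C$ be the span of the classes $\nu_1$. By the first paragraph it has codimension at most one. By the formula for $\tau_1$, every subrepresentation either contains $M_1$ or lies in $M_1^\perp$. Suppose $M_1$ is a hyperplane, so that $M_1^\perp\subset M_1$. By semisimplicity [D] it has an invariant complementary line. This line neither contains $M_1$ nor lies in $M_1^\perp$, which is absurd. So $M_1=M\otimes\mathbf C$, and Item (4) follows. **q.e.d.**

The Hodge structure $H^5(Y_b)$ has types $(3,2)$ and $(2,3)$ only. Hence $\Lambda$ defines a polarized family of abelian varieties
$$\pi\colon J\to B^\circ,\qquad H_1(J_b;\mathbf Z)=\Lambda ,$$
which is algebraic by Borel's theorem [Bo]. Let $\mathcal H$ be the variation of Hodge structure with fibers $H^5(Y_b)^G$. Then $R^1\pi_*\mathbf Q\cong\mathcal H(2)$.

### I.3. The cubic fourfold

Let $T$ be the $G$-invariant part of the primitive cohomology $H^4_{\rm prim}(Z)$.

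**(I.3.1) Lemma.** $T(1)\cong H^1(E)\otimes H^1(E')$.

**Proof.** The planes $\{y=0\}$ and $\{x=0\}$ cut $Z$ along $E$ and $E'$. The blow-up $\widetilde Z$ of these two curves is the hypersurface $r^3f(x)+s^3g(y)=0$ in a $\mathbf P^1$-bundle over $\mathbf P^2\times\mathbf P^2$. The group $G$ multiplies $r/s$ by cube roots of unity. Hence $\widetilde Z/G$ is the blow-up of $\mathbf P^2\times\mathbf P^2$ along $E\times E'$. Computing $H^4(\widetilde Z)^G$ in both ways, we get
$$H^4(Z)^G\oplus\mathbf Q(-2)^4\cong\mathbf Q(-2)^3\oplus H^2(E\times E')(-1).$$
The lemma follows from the Künneth formula. **q.e.d.**

By our hypothesis on $E$ and $E'$, the Hodge group of $E\times E'$ is $SL_2\times SL_2$. Thus $T$ is an irreducible Hodge structure whose only endomorphisms are the scalars.

## II. The symplectic form

### II.1. Construction

Let $\Omega$ be the standard generator of $H^0(K_{\mathbf P^6}(7))$; it is $G$-invariant. For $v=(A',c')\in V$ set $Q_v:=A'+c't^2$. These are exactly the $G$-invariant quadrics. The only invariant combinations of the partial derivatives of $F_b$ are the multiples of $\partial_tF_b=A+3ct^2$. This is $Q_v$ for $v$ tangent to the $\mathbf C^*$-orbit of $b$.

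By Griffiths [Gr], $H^{3,2}(Y_b)$ is the space of quadrics modulo the partial derivatives of $F_b$. Hence
$$\varphi(v):={\rm Res}\,\frac{Q_v\,\Omega}{F_b^3}$$
defines an isomorphism $\varphi\colon T_{B^\circ}\to F^3\mathcal H$. In particular $J$ has relative dimension nine.

**(II.1.1) Proposition.** *There is an injection of Hodge structures $j\colon T(1)\to H^2(J)$. The $(2,0)$-part of its image is spanned by a two-form $\sigma$ with the following properties.*

1. *It extends holomorphically to every smooth variety birational to $J$.*
2. *It vanishes on the fibers of $\pi$, and contraction with $\sigma$ is the map $\varphi\colon T_{B^\circ}\to\pi_*\Omega^1_{J/B^\circ}=F^3\mathcal H$.*

*In particular $\sigma$ is symplectic.*

**Proof.** The Gysin sequence gives an extension of admissible variations of mixed Hodge structure
$$0\to H^5(Y_b)^G\to H^5(U_b)^G\to T(-1)\to0,$$
whose last term is constant. The coboundary $\partial\colon T(-1)\to H^1(B^\circ,\mathcal H)$ is a morphism of mixed Hodge structures [Sai]. The eigenspaces of multiplication by 2 on $J$ split the Leray filtration:
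$$H^2(J)=H^2(B^\circ)\oplus H^1(B^\circ,\mathcal H)(2)\oplus H^0(B^\circ,\wedge^2\mathcal H)(4).\tag{II.1.2}$$
We let $j$ be the map induced by $\partial$.

Consider the section
$$s:={\rm Res}_{U_b}\,\frac{\Omega}{t\,F_b^2}.$$
The divisor $Y_b\cup\{t=0\}$ has normal crossings, so by the order of the poles $s$ lies in $F^4H^5(U_b)$. Up to a constant factor, the image of $s$ in $T(-1)_{\mathbf C}$ is Griffiths' generator of $H^{3,1}(Z)$, the residue with denominator $(f+g)^2$. This image does not depend on $b$, and we call it $\eta$. Differentiation gives $\nabla s=-2\varphi$. Hence $\varphi$ is a closed $\mathcal H$-valued one-form, and $\partial\eta$ is a non-zero constant times its class.

The class $j(\eta)$ lies in $F^2\cap W_2$. It is therefore represented by a unique holomorphic two-form $\sigma$ on a smooth compactification of $J$ [D], which gives Item (1). Uniqueness implies $[2]^*\sigma=2\sigma$, so $\sigma$ vanishes on the fibers. Contraction with $\sigma$ is a one-form $\varphi'$ with values in $F^3\mathcal H$, and it represents $\partial\eta$. After rescaling $\sigma$, the forms $\varphi$ and $\varphi'$ have the same class.

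We claim they are equal. It suffices to check this after pulling back to an arbitrary smooth curve $C\to B^\circ$. Passing to a finite cover, we may assume that the local monodromies are unipotent. Both forms are then sections of $\Omega^1_{\bar C}(\log)\otimes F^3\overline{\mathcal H}$, where $\overline{\mathcal H}$ is Deligne's extension. For $\varphi'$ this holds because $\sigma$ extends to the Néron model over $\bar C$. For $\varphi$ it holds because $s$, the unique lift of $\eta$ to $F^4$, extends by admissibility [SZ].

Since $F^4\mathcal H=0$, degeneration of the Hodge spectral sequence [Z] shows that this space of sections injects into $H^1(C,\mathcal H_{\mathbf C})$. Hence $\varphi'=\varphi$. In particular $j\ne0$, and $j$ is injective because $T$ is irreducible. **q.e.d.**

### II.2. The pure part of the cohomology of $J$

If $N$ is a smooth variety, then $W_kH^k(N)$ is the image of $H^k$ of any smooth compactification. Its classes therefore extend to every smooth variety containing $N$ as a dense open subset.

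**(II.2.1) Proposition.** *We have $W_1H^1(J)=0$ and $W_2H^2(J)=j(T(1))\oplus\mathbf Q(-1)$.*

**Proof.** The variety $B^\circ$ is open in $B-\Delta_0-o=(W-0)/\mu_3$, which has no rational cohomology in degrees one and two. Thus $W_1H^1(B^\circ)=W_2H^2(B^\circ)=0$. By (I.2.2)(4), $\mathcal H$ has no invariants, and the invariants of $\wedge^2\mathcal H$ are spanned by the polarization. In view of (II.1.2), it remains to prove that
$$\dim W_6H^1(B^\circ,\mathcal H)\le4.$$

Let $V^\circ\subset V$ be the inverse image of $B^\circ$. Pull-back to $V^\circ$ is injective on $H^1$, because the fibers are connected. Let $\mathcal Y\subset\mathbf P^6\times V$ be the total space of the family; it is smooth. Solving $h_b=0$ for $c$ shows that the complement of the divisor $Z\times V$ in $\mathcal Y$ is the affine space $\mathbf C^6\times W$. Hence $H^6(\mathcal Y)^G\cong H^4(Z)^G(-1)$ has dimension five, and
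$$\dim W_6H^6(\mathcal Y|_{V^\circ})^G\le5 .$$

The Leray spectral sequence of $\mathcal Y|_{V^\circ}\to V^\circ$ degenerates, and it is compatible with mixed Hodge structures. The constant local system $H^6(Y_b)$ contributes one dimension in weight six. So $H^1(V^\circ,\mathcal H)$ contributes at most four. **q.e.d.**

### II.3. The Néron model

Spread out the Néron models of $J$ at the generic points of $\Delta_0$ and $\Delta_1$. This gives a smooth group scheme $\mathcal N\supset J$ over an open subset of $B$ whose complement has codimension at least two.

By (I.2.2)(2), the identity components of the new fibers are semi-abelian of toric rank one, and $\nu_i$ generates the cocharacters of the torus. The bundle of invariant relative one-forms is Deligne's extension $F^3\overline{\mathcal H}$.

The group of geometric components over $\Delta_i$ is the torsion subgroup of $\Lambda/(\tau_i-1)\Lambda$, with its natural Galois action [G, §11]. By Proposition (I.2.2), this group is trivial over $\Delta_1$, and it is the constant group $\mathbf Z/3$ over $\Delta_0$. Thus:

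**(II.3.1).** *$\mathcal N-J$ consists of three prime divisors over $\Delta_0$ and one over $\Delta_1$. Each of them has irreducible general fiber.*

**(II.3.2) Proposition.** *The form $\sigma$ is non-degenerate at the general point of each of these four divisors.*

**Proof.** By (II.1.1), $\sigma$ is regular on $\mathcal N$. So $\varphi$ extends to a map $T_B\to F^3\overline{\mathcal H}$ across the general points of $\Delta$, and $\sigma^9$ is $\det\varphi$ times a generator of $K_{\mathcal N}$. We must show that $\varphi$ is injective at a general point $b=(A,c)$ of $\Delta_i$.

Suppose $\varphi_b(v)=0$. Along the disc $(A,c+z)$ the periods of $\varphi(v)$ are then $O(z\log z)$. A compact six-cycle in $\mathbf P^6-Y_b$ is disjoint from $Y_{(A,c+z)}$ for small $z$, and for $z\neq 0$ it is homologous to a tube over a five-cycle. Letting $z\to0$, we conclude that
$$\big[\,Q_v\Omega/F_b^3\,\big]=0\quad\text{in }H^6(\mathbf P^6-Y_b;\mathbf C).\tag{$\dagger$}$$

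By Lemma (I.1.1), $Y_b$ has only nodes. For an ordinary singularity of multiplicity $m$ in an $n$-dimensional manifold, the Hodge ideal $I_k$ is trivial when $k\le n/m-1$ [MP, Th. D]. In our case this says that $F_k\mathcal O(*Y_b)=\mathcal O((k+1)Y_b)$ for $k\le2$. By strictness of the Hodge filtration [Sai], the hypercohomology of
$$\Omega^4(Y_b)\to\Omega^5(2Y_b)\to\Omega^6(3Y_b),$$
placed in degrees $4,5,6$, injects into $H^*(\mathbf P^6-Y_b;\mathbf C)$.

By Bott's vanishing theorem this hypercohomology is computed by global sections. So $(\dagger)$ implies that $Q_v\Omega/F_b^3$ is the differential of a section of $\Omega^5(2Y_b)\cong T_{\mathbf P^6}(-1)$. Such sections correspond to constant vector fields $\xi$ on $\mathbf C^7$, and their differentials are $\pm2\,\xi(F_b)\,\Omega/F_b^3$. Hence $Q_v$ is a combination of partial derivatives of $F_b$. Being $G$-invariant, it is a multiple of $\partial_tF_b$. Therefore $v=0$ in $T_bB$. **q.e.d.**

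## III. Proof of the main theorem

### III.1. A minimal model

Restrict the family of abelian varieties to the slice $c=1$ of $V-\Delta$, and divide by $\mu_3\subset\mathbf C^*$. This extends $J$ to a projective family $\widehat J\to B-\Delta$.

At $A=0$, the space $F^3\mathcal H$ is spanned by the residues of the forms $x_iy_k\Omega/F_b^3$. So $\mu_3$ acts on it by a non-trivial scalar. Hence $\mu_3$ has $3^9$ fixed points on that fiber, and it acts freely elsewhere. It follows that $\widehat J$ has exactly $3^9$ singular points. They are cyclic quotient singularities, terminal by the Reid–Tai criterion.

Choose a projective variety $X_0\to B$ extending $\widehat J$, smooth away from these points, on which the four divisors of (II.3.1) appear. The canonical divisor $R:={\rm div}(\sigma^9)$ is effective and lies over $\Delta$. By (II.3.2) it is *very exceptional*: it is vertical, and every prime divisor of $B$ is dominated by a prime divisor not contained in $R$.

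By Birkar [Bi, Th. 1.8], a minimal model program over $B$ with scaling of an ample divisor terminates with a model on which the transform of $R$ is zero. We call this model
$$\pi\colon X\to B.$$
Each step is an isomorphism outside the transform of $R$. Thus $X$ contains $\widehat J$, and the four divisors survive. The variety $X$ is $\mathbf Q$-factorial and terminal. Since ${\rm div}(\sigma^9)=0$ it is symplectic, and by Proposition (II.2.1) it is primitive. Being singular, $\mathbf Q$-factorial and terminal, it has no symplectic resolution.

By Schwald's extension of Matsushita's theorem [Sc], every component of every fiber of $\pi$ is Lagrangian, of dimension nine.

**(III.1.1) Lemma.** *The prime divisors of $X$ contained in $X-J$ are the four divisors of (II.3.1). Moreover $X$ is smooth over the general points of $\Delta_0$ and $\Delta_1$.*

**Proof.** Since $\pi$ is equidimensional, such a divisor $D$ dominates some $\Delta_i$. Let $z$ be a local equation of $\Delta_i$ at a general point, and let $m$ be the order of $\pi^*z$ along $D$.

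The Hodge norm of a frame of $\det F^3\overline{\mathcal H}$ grows at most like a power of $|\log|z||$. Integrating along the fibers, we see that $|z|^{-2+2\epsilon}(\sigma\bar\sigma)^9$ is locally integrable for every $\epsilon>0$. Hence $\sigma^9$ vanishes to order at least $m-1$ along $D$, and so $m=1$.

Thus $\pi$ is smooth at the generic point of $D$. By the Néron property, the birational map $X\dashrightarrow\mathcal N$ is regular there. It is étale there, because it preserves the nowhere vanishing form $\sigma^9$. So $D$ is one of the four divisors.

The singular locus of a terminal symplectic variety has codimension at least four [N1]. Its components are Poisson subvarieties, generically symplectic [Ka]. Functions pulled back from $B$ Poisson-commute. A component dominating $\Delta_i$ would thus carry eight independent commuting functions, which is impossible in dimension at most 14. **q.e.d.**

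We write $D_0,D_1,D_2$ for the three divisors over $\Delta_0$. Their sum is $\pi^*\Delta_0$.

### III.2. The general singular fibers

**(III.2.1) Proposition.**

1. *The loops in $J_b$ representing $\nu_0$ and $\nu_1$ are contractible in $X_{\rm reg}$.*
2. *There is a number $a>0$ such that $q(D_k,D_k)=-2a$, and $q(D_k,D_l)=a$ for $k\ne l$.*

**Proof.** Let $P$ be a small polydisc around a general point of $\Delta_i$. Then $X_P:=\pi^{-1}(P)$ is smooth. The period of $\varphi$ along $\nu_i$ is a closed holomorphic one-form on $P$, say $dz$.

The Hamiltonian vector field of $z\circ\pi$ is vertical, and on a smooth fiber it is the constant field $\pm\nu_i$. Its flow therefore has period one, and it defines a symplectic $\mathbf C^*$-action on $X_P$. On the fibers of $\mathcal N$ over $\Delta_i$, this is the action of the maximal torus. Hence a general orbit in a component of $\pi^{-1}(\Delta_i)$ closes up to a rational curve, and its two limit points are fixed.

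In particular the action has a fixed point. The loop $\nu_i$ is an orbit of the unit circle, and moving it to the fixed point contracts it. This proves Item (1).

Now let $i=0$. The fixed locus is the critical locus of $z\circ\pi$. It lies over $\Delta_0$, and one of its components dominates $\Delta_0\cap P$. So $z$ is constant on $\Delta_0\cap P$, and we take the constant to be zero. The action on $D_k$ is non-trivial, so $z$ vanishes there to order one. As the center of $P$ is general, we may assume that $z$ is an equation of $\Delta_0$. The fixed locus is then the singular locus of $D_0+D_1+D_2$.

At a fixed point, the non-zero weights on the tangent space come in opposite pairs. Let $\Phi_k^0$ and $\Phi_k^\infty$ be the fixed components containing the two limits of a general orbit in $D_k$. Each of them attracts a divisor, in one direction of the flow, so each has exactly one pair of non-zero weights.

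Along a fixed component with one such pair, $z\circ\pi$ has a non-degenerate critical locus of codimension two. There $\pi^{-1}(\Delta_0)$ has two smooth transverse branches, one attracted and one repelled. Consequently the rule
$$\Phi_k^\infty=\Phi_{k'}^0$$
defines a permutation $k\mapsto k'$ of $\{0,1,2\}$.

For $k\ne l$, every component of $D_k\cap D_l$ is fixed and has codimension two, so it is one of the $\Phi$'s. The fibers of $\pi$ are connected, hence the permutation is a three-cycle. Therefore, over $P$, any two of the $D_k$ meet transversally along exactly one $\Phi$.

The orbits in $D_k$ are the leaves of the kernel of $\sigma|_{D_k}$. Sending one limit of an orbit to the other thus identifies $\Phi_k^0$ with $\Phi_k^\infty$, outside sets of measure zero, and this identification preserves $\sigma$ and commutes with $\pi$. The $\Phi$'s are symplectic. So the three of them push $(\sigma\bar\sigma)^8$ forward to the same positive measure on $\Delta_0\cap P$.

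On the other hand, a 16-dimensional subvariety of $X$ whose image in $B$ has dimension at most seven is swept out by nine-dimensional isotropic subvarieties. Hence $\sigma^8$ vanishes on it. Applying Formula (1), we draw two conclusions.

- The components of $D_k\cap D_l$ which do not dominate $\Delta_0$ contribute nothing. So the three numbers $q(D_k,D_l)$, for $k\ne l$, are equal and positive.
- If $H\subset B$ is a general very ample divisor, then $q(D_k,\pi^*H)=0$.

The class of $D_0+D_1+D_2$ is proportional to $\pi^*H$, and Item (2) follows. **q.e.d.**

### III.3. Conclusion

**Proof of Item (1) of Theorem (2).** It remains to show that $X_{\rm reg}$ is simply connected and that $X$ is irreducible symplectic.

The group $\pi_1(J)=\Lambda\rtimes\pi_1(B^\circ)$ maps onto $\pi_1(X_{\rm reg})$. The subgroup $\Lambda$ maps trivially, by (I.2.1) and (III.2.1)(1). Since $B-o$ is simply connected, $\pi_1(B^\circ)$ is normally generated by small loops around $\Delta_0$ and $\Delta_1$. The zero section extends across the general points of these divisors, with values in $X_{\rm reg}$. So these loops map trivially as well, and $X_{\rm reg}$ is simply connected.

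By the decomposition theorem [HP], a quasi-étale cover of $X$ is a product of an abelian variety, Calabi–Yau varieties of dimension at least three, and irreducible symplectic varieties. By what we just proved, the cover is trivial and there is no abelian factor. There is no Calabi–Yau factor because $\sigma$ is non-degenerate. There is only one symplectic factor because $X$ is primitive. **q.e.d.**

**Proof of Item (2) of Theorem (2).** Let $\widetilde X\to X$ be a resolution which is an isomorphism over $X_{\rm reg}$. Since $X$ is $\mathbf Q$-factorial with rational singularities, $H^2(\widetilde X)$ is the direct sum of $H^2(X)$ and the span of the exceptional divisors [KM, §12.1].

The restriction $H^2(\widetilde X)\to H^2(J)$ has image $W_2H^2(J)$, and its kernel is spanned by the divisors in $\widetilde X-J$. The divisor over $\Delta_1$ is $\pi^*\Delta_1$, whose class is proportional to $\ell:=D_0+D_1+D_2$. The classes $D_k$ are independent, by (III.2.1)(2) and because $\ell\ne0$. Thus (II.2.1) and (III.1.1) give an exact sequence of polarizable Hodge structures
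$$0\to\mathbf QD_0\oplus\mathbf QD_1\oplus\mathbf QD_2\to H^2(X)\to T(1)\oplus\mathbf Q(-1)\to0 .$$
The sequence splits. Together with Lemma (I.3.1), this gives the stated Hodge structure.

The summand $T(1)$ is orthogonal to the four-dimensional space $N$ of Hodge classes. Since ${\rm End}(T)=\mathbf Q$, the restriction of $q$ to $T(1)$ is a multiple of the cup product on $H^1(E)\otimes H^1(E')$. It is therefore isometric to $U^2$ over $\mathbf Q$.

The class $\ell\in N$ is isotropic, and its orthogonal complement in $N$ is spanned by the $D_k$. By (III.2.1)(2),
$$N\cong U\oplus\ell^\perp/\ell\cong U\oplus A_2(-a).$$
Every non-zero multiple of $U$ is rationally isometric to $U$. Hence $q/a\cong U^3\oplus A_2(-1)$. **q.e.d.**

## IV. Deformations

By a *moduli space of sheaves* we mean a moduli space of semistable sheaves on a $K3$ surface, or an Albanese fiber of one on an abelian surface. The polarization is assumed generic for the Mukai vector.

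**(IV.1) Corollary.**

1. *Every deformation of $X$ is locally trivial, hence singular. The deformation space is smooth of dimension six.*
2. *There is a four-dimensional family of projective deformations of $X$ whose very general member has transcendental cohomology rationally similar to $U^2\oplus A_2(-1)$.*
3. *No projective deformation of $X$ is birational to a moduli space of sheaves.*

**Proof.** Deformations of a $\mathbf Q$-factorial terminal projective symplectic variety are locally trivial [N2]. They are unobstructed and satisfy the local Torelli theorem [BL]. So the deformation space has dimension $b_2-2=6$, which proves Item (1).

For Item (2), require $\ell$ and one ample class to remain of type $(1,1)$. These two classes span a hyperbolic plane. By Theorem (2) and Witt cancellation, its orthogonal complement is similar to $U^2\oplus A_2(-1)$.

An 18-dimensional moduli space of sheaves is $\mathbf Q$-factorial and terminal, with $b_2$ equal to 23 or 7 [KLS, PR]. Projective deformations of $X$ are $\mathbf Q$-factorial and terminal [BL], with $b_2=8$. Two birational varieties of this kind are isomorphic in codimension one, so they have the same $b_2$. This proves Item (3). **q.e.d.**

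## References

- [AGV] V. Arnold, S. Gusein-Zade, A. Varchenko. *Singularities of differentiable maps II*, Birkhäuser, 1988.
- [BL] B. Bakker, C. Lehn. *The global moduli theory of symplectic varieties*, J. reine angew. Math. 790 (2022).
- [BGMM] V. Bertini, A. Grossi, M. Mauri, E. Mazzon. *Terminalizations of quotients of compact hyperkähler manifolds by induced symplectic automorphisms*, arXiv:2401.13632.
- [Bi] C. Birkar. *Existence of log canonical flips and a special LMMP*, Publ. Math. IHÉS 115 (2012).
- [Bo] A. Borel. *Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem*, J. Differential Geom. 6 (1972).
- [C] R. Carini. *Irreducible symplectic varieties via K3–del Pezzo double covers*, arXiv:2606.18357.
- [D] P. Deligne. *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
- [DM] R. Donagi, E. Markman. *Spectral covers, algebraically completely integrable Hamiltonian systems, and moduli of bundles*, Lecture Notes in Math. 1620 (1996).
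- [G] A. Grothendieck. *Modèles de Néron et monodromie*, SGA 7, Exposé IX.
- [Gr] P. Griffiths. *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969).
- [HP] A. Höring, T. Peternell. *Algebraic integrability of foliations with numerically trivial canonical bundle*, Invent. math. 216 (2019).
- [IM] A. Iliev, L. Manivel. *Cubic hypersurfaces and integrable systems*, Amer. J. Math. 130 (2008).
- [Ka] D. Kaledin. *Symplectic singularities from the Poisson point of view*, J. reine angew. Math. 600 (2006).
- [KLS] D. Kaledin, M. Lehn, C. Sorger. *Singular symplectic moduli spaces*, Invent. math. 164 (2006).
- [KM] J. Kollár, S. Mori. *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).
- [LLX] Y. Liu, Z. Liu, C. Xu. *Irreducible symplectic varieties with a large second Betti number*, preprint (2024).
- [Me] G. Menet. *Thirty-three deformation classes of compact hyperkähler orbifolds*, arXiv:2211.14524.
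- [MP] M. Mustaţă, M. Popa. *Hodge ideals*, Mem. Amer. Math. Soc. 262 (2019).
- [N1] Y. Namikawa. *A note on symplectic singularities*, preprint (2001).
- [N2] Y. Namikawa. *On deformations of $\mathbf Q$-factorial symplectic varieties*, J. reine angew. Math. 599 (2006).
- [O1] K. O'Grady. *The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface*, J. Algebraic Geom. 6 (1997).
- [O2] K. O'Grady. *Desingularized moduli spaces of sheaves on a K3*, J. reine angew. Math. 512 (1999).
- [O3] K. O'Grady. *A new six-dimensional irreducible symplectic variety*, J. Algebraic Geom. 12 (2003).
- [PR] A. Perego, A. Rapagnetta. *The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces*, Adv. Math. (2024).
- [R] A. Rapagnetta. *On the Beauville form of the known irreducible symplectic varieties*, Math. Ann. 340 (2008).
- [Sac] G. Saccà. *Birational geometry of the intermediate Jacobian fibration of a cubic fourfold*, Geom. Topol. 27 (2023).
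- [Sai] M. Saito. *Mixed Hodge modules*, Publ. RIMS 26 (1990).
- [Sc] M. Schwald. *Fujiki relations and fibrations of irreducible symplectic varieties*, Épijournal Géom. Algébrique 4 (2020).
- [SZ] J. Steenbrink, S. Zucker. *Variation of mixed Hodge structure I*, Invent. math. 80 (1985).
- [Z] S. Zucker. *Hodge theory with degenerating coefficients*, Ann. of Math. 109 (1979).
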